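# Copy Games and Efficient Recognition of History-Deterministic Cost Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that history-determinism of cost automata, the model for which Colcombet introduced the notion in 2009, is decidable in polynomial time for every fixed number of counters. This holds for both B-automata and S-automata. For B-automata with arbitrarily many counters, the problem is PSPACE-complete. Token games, which solve the corresponding problem for parity automata, fail here: Eve wins all of them on a three-state automaton that is not history-deterministic. We prove that two tokens do suffice if Adam may copy one onto the other.

## 1 Introduction

A cost automaton is a nondeterministic finite automaton with counters that it can update but not test. It maps each word to the best value of an accepting run, and the resulting function is considered only up to boundedness. There are two dual kinds: B-automata try to keep their counters small, and S-automata try to make them large. They generalise the automata behind Kirsten's solution of the star-height problem [14] and are the basis of the theory of regular cost functions [7].

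Cost automata cannot be determinised in general. As a substitute, Colcombet [7] introduced *history-deterministic* (HD) cost automata, in which a good run can be built online, at the price of a weaker bound. Every cost automaton is equivalent to an HD one. Since HD automata can be composed with games, this result is central to the extension of the theory to trees [10]. Henzinger and Piterman [12] arrived independently at the same notion for ω-automata.

We determine how hard it is to recognise whether a given cost automaton is HD.

### 1.1 Related work

**Recognition by token games.** Kuperberg and Skrzypczak [16] recognised HD co-Büchi automata in polynomial time. Bagnol and Kuperberg [1] did so for Büchi automata by means of the *k-token game*, in which Eve builds one run and Adam builds k competing runs. The 2-token game was then shown to characterise history-determinism for co-Büchi automata [3], and finally for all parity automata by Lehtinen and Prakash [17].

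For quantitative automata on finite words, Boker and Lehtinen [4] proved that one token suffices. Their result concerns *exact* history-determinism, where the online run must be optimal.

**Recognition of HD cost automata.** None of these results applies to cost automata. Here the online run may be much worse than the optimum, and the way it is built may depend on the bound to be met (Example 4). One can decide the problem by constructing an equivalent HD automaton [7] and solving a boundedness game against it. This construction is exponential in the number of states even without counters. We know of no better bound in the literature, even for distance automata, which have one counter and no resets.

**Boundedness games.** Finite-memory strategies allow boundedness objectives to be replaced by ω-regular ones. This technique appears in work of Bojańczyk [2] and of Colcombet and Fijalkow [8]. Colcombet and Göller [9] study games in which the players announce bounds. Our Lemma 11 adapts the technique to counters that can be copied.

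### 1.2 Our Contributions

- We show that the 2-token theorem does not extend to cost automata, and that more tokens do not help.

  **Theorem A.** *There is a B-automaton with three states and one counter that is not HD, although Eve wins the k-token game on it for every k.*

- We consider the *k-copy game*, in which Adam may discard some of his runs and duplicate others. Duplication of runs also occurs in the width game of Kuperberg and Majumdar [15], where it is a power of Eve.

  **Theorem B.** *A B-automaton or S-automaton is HD if and only if Eve wins the 2-copy game on it.*

  For S-automata, the proof needs an online approximation of all runs by a number of runs that does not depend on the bound (Lemma 9).

- We solve the 2-copy game and obtain our main result.

  **Theorem C.** *There is a computable function h such that history-determinism of a B-automaton or S-automaton 𝒜 with c counters is decidable in time h(c)·|𝒜|^{O(1)}.*

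- For B-automata, we also settle the case where the number of counters is part of the input.

  **Theorem D.** *Deciding whether a B-automaton is HD is PSPACE-complete.*

## 2 Preliminaries

### 2.1 Games

An *arena* is a finite directed multigraph without dead ends, with an initial vertex, whose vertices are divided between Eve and Adam. The owner of the current vertex picks the next edge.

Suppose that edges carry sets of *events*. An *Emerson–Lei condition* is a Boolean combination of statements "event e occurs infinitely often". We use two known results.

**Fact 1** ([5]). *In a game on an arena with an ω-regular winning condition, one of the players has a finite-memory winning strategy.*

**Fact 2** ([13, 6]). *Emerson–Lei games can be solved in polynomial space. They can also be solved in time h(d)·N^{O(1)}, where N is the size of the game, d is the number of events, and h is computable.*

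The second bound is the algorithm of [6] for Muller games, with one colour for each set of events.

### 2.2 Cost Automata

A *cost automaton* 𝒜 is a nondeterministic automaton on finite words with states Q, one initial state, a set of final states, and a finite set Γ of counters. Each transition performs one action on each counter, and counters start at 0. We assume that every state has a transition on every letter, adding a rejecting sink if necessary. A run starts in the initial state, and it is *accepting* if it ends in a final state.

- In a **B-automaton**, the actions are ε (do nothing), increment and reset. The *value* of a run is the largest value that any counter takes. We let ⟦𝒜⟧(u) be the least value of an accepting run on u, or ∞ if there is none. A run is *n-good* if it is accepting and has value at most n.
- In an **S-automaton**, there is a further action that *checks* a counter and then resets it. The *value* of a run is the least checked value, or ∞ if there is no check. We let ⟦𝒜⟧(u) be the greatest value of an accepting run on u, or 0 if there is none. A run is *n-good* if it is accepting and has value greater than n.

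A statement P(n,m) about 𝒜 holds **up to correction** if

- for every n there is an m with P(n,m), when 𝒜 is a B-automaton;
- for every m there is an n with P(n,m), when 𝒜 is an S-automaton.

**Definition 3.** A *selection of width k* assigns to each word u a nonempty set T(u) of at most k runs on u, such that every run in T(ua) extends a run in T(u). It is *(n,m)-faithful* if T(u) contains an m-good run whenever u has an n-good run.

An *(n,m)-resolver* is an (n,m)-faithful selection of width 1. The automaton is *history-deterministic* if, up to correction, it has an (n,m)-resolver.

This is Colcombet's definition [7], in which resolvers are called translation strategies.

**Example 4.** Consider a B-automaton with one counter and three final states *wait*, *idle* and *free*, where *wait* is initial.

- On a, the state *wait* either loops and increments, or moves to *idle*. On b, it moves to *free*.
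- The state *idle* loops on a and moves to a rejecting sink on b.
- The state *free* loops on both letters.

The word a^j has value 0, and a^j b has value j. Waiting for the first n letters a and then moving to *idle* gives an (n,n)-resolver, so the automaton is HD. No single resolver works for all n: one that waits forever is unbounded on the words a^j, and any other rejects some a^j b.

Two functions f and g into ℕ ∪ {∞} are *equivalent*, written f ≈ g, if they are bounded on the same sets of words. Thus a bound on f(u) gives a bound on g(u) that does not depend on u, and conversely.

**Fact 5** (Colcombet [7]). *From an S-automaton 𝒜, one can compute an HD B-automaton ℬ with ⟦ℬ⟧ ≈ ⟦𝒜⟧.*

### 2.3 Games on Automata

**Definition 6.** In the *k-copy game* on 𝒜, Eve holds one run and Adam holds a nonempty set of at most k runs. Initially both hold only the empty run. Each round has three steps:

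1. Adam chooses a letter a.
2. Eve extends her run by a transition on a.
3. Adam chooses a new nonempty set of at most k runs, each of which extends one of his old runs by a transition on a.

Eve *wins for (n,m)* if she can ensure that, at the end of every round, her run is m-good whenever one of Adam's runs is n-good. She *wins the game* if she wins for (n,m) up to correction.

The *k-token game* has the same winning condition. There, Adam holds k numbered runs, called tokens, and in step 3 he extends each of them once.

## 3 Tokens Are Not Enough

Let ℰ be the B-automaton over {a,x,y} with one counter and states q, q_x, q_y. All states are final, and q is initial. The transitions are as follows, where z ranges over {x,y}.

| From | Letter | Action | To |
|---|---|---|---|
| q | a | increment | q |
| q | a | ε | q_z |
| q | x or y | reset | q |
| q_z | a | ε | q_z |
| q_z | z | reset | q |
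| q_z | the other of x, y | increment | q |

A word splits into *blocks* of the form a^j z, the last of which may be unfinished. Every run starts each block in q. Moving to q_z is a bet that the block will end with z, and postponing the bet costs one increment per letter.

**Proof of Theorem A.** A run that bets correctly at the start of every block never increments. Hence ⟦ℰ⟧ is identically 0.

*The automaton is not HD.* Fix a selection of width 1 and a number m. Feed it the letter a until it bets, then end the block with the other letter, and repeat. Its run never resets, and it increments at least once per block. If it stops betting, it increments on every letter. So on some word its value exceeds m, and there is no (0,m)-resolver.

*Eve wins the k-token game.* Fix n. The *leader* in a round is the least-numbered token whose value at the start of that round is at most n. Once there is no leader, Eve has nothing left to ensure.

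Her only choice arises in q on the letter a. She moves to q_z if the leader is already in q_z, and otherwise she stays in q.

Call a maximal interval of rounds with the same leader a *reign*. Values never decrease, so there are at most k reigns. We make two observations.

1. Within one block and one reign, Eve increments at most n+2 times. Indeed, she increments on a only when the leader is in q. A token that is still in q after j letters of a block has value at least j, so this happens at most n+1 times. The last letter of the block adds at most one increment.

2. Suppose that a complete block lies within one reign and Eve does not reset in it. Then she copied a losing bet from the leader, so the leader also increments and does not reset in this block. A reign therefore contains at most n+1 consecutive such blocks.

An interval in which Eve does not reset thus meets each reign in at most n+3 blocks, counting two partial ones. Her value stays at most k(n+2)(n+3) for as long as there is a leader. ∎

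Eve wins because every token that she follows is eventually used up. Copying lets Adam replace it.

## 4 When Copying Is Enough

In this section we prove Theorem B. We first show that two runs are as useful to Adam as any finite number. We then show that finitely many runs can stand in for all runs.

### 4.1 From Two Runs to Many

Like Bagnol and Kuperberg [1], we let Eve play against runs that she builds in her memory.

**Lemma 7.** *If Eve wins the k-copy game for (n,l) and the 2-copy game for (l,m), then she wins the (k+1)-copy game for (n,m).*

*Proof.* Let σ and τ be the two winning strategies. Eve keeps in her memory one or two *helpers*. A helper is a play of the k-copy game that is consistent with σ. Its *output* is the run built by σ, and its *load* is Adam's set of runs in that play. She maintains two invariants.

- Adam's set in the real game is the union of the loads.
- Her real run is built by τ, in a play of the 2-copy game in which Adam's set consists of the outputs.

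Initially there is one helper. When Adam chooses a letter, Eve makes her real move according to τ, and she extends each output according to σ. Adam then chooses a set X of at most k+1 runs. Eve assigns each run in X to one helper whose load contains the run that it extends.

If no helper receives more than k runs, the assigned runs become the new loads. A helper that receives nothing is discarded.

Otherwise, one helper receives all k+1 runs. Eve splits X into two nonempty parts, each of size at most k. She discards the other helper, if there is one, duplicates this helper, and gives one part to each duplicate.

In both cases there are at most two new outputs, and each extends an old output. They therefore form a legal move of Adam in the 2-copy game, and both invariants are preserved.

If one of Adam's real runs is n-good, then the output of its helper is l-good, so Eve's real run is m-good. ∎

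**Corollary 8.** *If Eve wins the 2-copy game, then she wins the k-copy game for every k ≥ 2.*

*Proof.* Use induction on k and Lemma 7. For a B-automaton, given n, choose l and then m. For an S-automaton, given m, choose l and then n. ∎

### 4.2 Following All Runs with a Few

For B-automata, we will keep one run for each state and each counter valuation bounded by n. This does not work for S-automata. There, Corollary 8 provides n only after k has been chosen, so the width must not grow with n.

We obtain a fixed width by ordering the counters by their last reset, as in a latest appearance record [11].

**Lemma 9.** *Let 𝒜 be an S-automaton with c counters, and let k = |Q|·2^c·c!. For every m, there is an (n,m)-faithful selection of width k, where n = c(m+2)^c.*

*Proof.* Put t = m+1. Call a run *sound* if all its checked values are at least t. For a run ρ, let v(ρ) ∈ {0,…,t}^Γ be its current counter values, truncated at t. Let sat(ρ) be the set of counters whose truncated value is t.

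**The selection.** A *type* is a triple (q,S,≺), where q is a state, S ⊆ Γ, and ≺ is a linear order on Γ. There are k types.

Let T(ε) contain the empty run. To define T(ua), consider the sound extensions of runs in T(u) by a transition on a. For each type (q,S,≺), consider those extensions ρ that end in q and satisfy S ⊆ sat(ρ). If there are any, keep one for which v(ρ) is lexicographically largest, comparing the counters in the order ≺. If there is no sound extension at all, keep one arbitrary extension.

**Shadowing a good run.** Let δ_1…δ_ℓ be an n-good run on a_1…a_ℓ, visiting the states q_0,…,q_ℓ. Choose any order ≺_0. Obtain ≺_i from ≺_{i−1} by moving to the end the counters that δ_i resets, including those that it checks. The order within each of the two groups is preserved.

We construct sound runs ρ_i ∈ T(a_1…a_i) that end in q_i. Let ρ_0 be empty, and put ρ'_i = ρ_{i−1}δ_i. We show below that ρ'_i is sound. We can then let ρ_i be the run kept for the type (q_i, sat(ρ'_i), ≺_i). This gives:

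1. sat(ρ'_i) ⊆ sat(ρ_i);
2. v(ρ'_i) ≤ v(ρ_i) in the lexicographic order given by ≺_i.

The run ρ_ℓ is sound and accepting, hence m-good, as required.

**Soundness of ρ'_i.** Suppose that δ_i checks the counter γ. We must show that γ ∈ sat(ρ_{i−1}), so assume otherwise.

Let δ_j be the last transition before δ_i that resets γ, with j = 0 if there is none. Since the given run is n-good, more than n of the transitions δ_{j+1},…,δ_{i−1} increment γ. By (1), a saturated counter stays saturated until it is reset. Hence γ is saturated in none of ρ_j,…,ρ_{i−1}.

For j ≤ s < i, let P_s be the initial segment of ≺_s that ends with γ. For j < s < i, the segment P_s is P_{s−1} without the counters that δ_s resets, in the same order. So the segment changes at most c−1 times.

Consider a step s with P_s = P_{s−1}. No counter in P_s is reset, so v(ρ'_s) ≥ v(ρ_{s−1}) componentwise on P_s. If δ_s increments γ, the inequality is strict at γ. Since P_s is an initial segment, (2) also holds for the restrictions to P_s. Therefore the restriction of v(ρ_s) to P_s does not decrease lexicographically at this step, and it increases strictly if γ is incremented.

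There are at most (t+1)^c such restrictions. Over the at most c intervals on which the segment is constant, and the at most c−1 steps between them, γ is thus incremented at most

c((t+1)^c − 1) + (c−1) < n

times. This is a contradiction. ∎

**Proof of Theorem B.** An (n,m)-resolver wins the 2-copy game for (n,m) by ignoring Adam's runs.

Conversely, suppose that Eve wins the 2-copy game. By Corollary 8, she wins every k-copy game. Observe that if she wins the k-copy game for (l,m), and T is an (n,l)-faithful selection of width k, then playing her strategy against the sets T(u) gives an (n,m)-resolver.

Let 𝒜 be a B-automaton, and fix n. Define T(ua) by considering the extensions of runs in T(u) that have value at most n, and keeping one for each resulting pair of a state and a counter valuation. If there is none, keep an arbitrary extension. By induction, every pair reached on u by a run of value at most n is reached by such a run in T(u). So T is (n,n)-faithful, and its width is at most k = |Q|(n+1)^{|Γ|}. Choose m such that Eve wins the k-copy game for (n,m).

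Let 𝒜 be an S-automaton, and take k from Lemma 9. Given m, choose l such that Eve wins the k-copy game for (l,m). Lemma 9 then provides an (n,l)-faithful selection of width k for some n. ∎

## 5 Recognising HD Cost Automata in Polynomial Time

We reduce the 2-copy games for both kinds of automata to a single kind of game on a finite arena, and then solve that game.

### 5.1 Bound Games

**Definition 10.** A *bound game* is played on an arena H. Eve has a set of counters. Adam has two tokens, each carrying its own valuation of a second set of counters. All counters start at 0.

An edge may first *copy* one token, its *source*, onto the other. It then performs ε, increment or reset on each counter of Eve and of each token. Some vertices are *claims*, and some claims are *bad*.

A player's *value* in a finite play is the largest value that any of that player's counters has taken so far. Eve *wins for (n,m)* if she can ensure the following: whenever the play is at a claim and Adam's value is at most n, the claim is not bad and her value is at most m. She *wins* if for every n she wins for some (n,m).

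A *lineage* of a play follows the contents of a token through time. At a copy, it may continue from the source into either token, and it cannot continue from the overwritten token. An infinite sequence of actions is *fair* if every counter that is incremented infinitely often is reset infinitely often. An unfair sequence makes some counter unbounded. Consider the ω-regular condition

> Φ: some infinite lineage is unfair, or Eve's sequence of actions is fair.

Let R be the set of vertices from which Adam can force a visit to a claim. We may assume that Eve has at least one counter. Obtain H' from H by two changes:

- Replace the edges leaving each vertex outside R by a loop that does nothing.
- Replace the edges leaving each bad claim by a loop that only increments one of Eve's counters.

**Lemma 11.** *Eve wins the bound game on H if and only if she wins the game on H' with condition Φ.*

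*Proof.* By Fact 1, one player wins the latter game with a finite-memory strategy. Let M be the number of pairs of a vertex and a memory state.

*Suppose that Eve is the winner.* Fix n, and put m = M(n+1)^{2d}, where d is the number of counters on a token. Consider a finite play in H', consistent with her strategy, in which Adam's value is at most n.

If Eve's value exceeds m, then one of her counters is incremented m+1 times without a reset. Two of these increments start from the same vertex, memory state and valuations of both tokens. Repeating the segment between them forever gives a consistent play in which Adam's counters are bounded and Eve's sequence is unfair. This violates Φ.

So her value is at most m. In particular, the play does not reach a bad claim, where looping would raise her value without raising Adam's.

In H, Eve follows this strategy while the play is in R. If the play leaves R, she avoids claims forever. She thus wins for (n,m).

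*Suppose that Adam is the winner.* His value is at most 2M in every consistent play. Otherwise, some finite lineage increments a counter 2M+1 times without a reset. Two of these increments start from the same vertex and memory state, with the lineage in the same token. Repeating the segment between them gives a consistent play with an unfair infinite lineage, which is impossible.

Moreover, every consistent play stays in R and has an unfair sequence for Eve. Put n = 2M + |H|, and let m be arbitrary. In H, Adam follows his strategy until he reaches a bad claim or Eve's value exceeds m. In the second case, he forces a claim in at most |H| further steps. His value is then at most n, so Eve does not win for (n,m). ∎

The condition Φ is not an Emerson–Lei condition, because whether an action belongs to an infinite lineage depends on later copies. Remembering all actions since the last copy would take exponentially many states. The next proof shows that each player needs to remember only one action per token.

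**Lemma 12.** *Bound games can be solved in polynomial space. They can also be solved in time h(d)·|H|^{O(1)}, where d is the total number of counters and h is computable.*

*Proof.* The arena H' is computable in polynomial time. By Lemma 11, it remains to solve the game with condition Φ.

Call "increment γ" and "reset γ", for the counters γ on a token, *colours*. If a play has finitely many copies, then its infinite lineages eventually coincide with the two tokens. If it has infinitely many copies, then it has exactly one infinite lineage. Between consecutive copies, this lineage follows the source of the later copy.

Extend the arena with four registers, one for each player and token. Each register is empty or holds a colour. After every edge, each player may overwrite his or her register for a token with a colour that this token performed on the edge. When an edge copies, the colours in the two registers of its source are *announced*, and all registers are emptied, before the actions of that edge are performed.

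In Φ, for plays with infinitely many copies, replace the set I of colours that occur infinitely often on the lineage by the set J of colours announced infinitely often. The result is an Emerson–Lei game of polynomial size, with O(d) events.

Clearly J ⊆ I. We show that either player alone can ensure J = I. The player maintains a queue of all colours. In the register for each token, the player keeps the earliest colour in the queue that the token has performed since the registers were last emptied. When one of this player's registers is announced, the announced colour moves to the back of the queue.

Suppose that a colour e ∈ I is announced from this player's registers only finitely often. From some point on, whenever e occurs on the lineage, the next copy announces a colour ahead of e and moves it behind e. No colour then moves ahead of e, so this can happen only finitely often. This is a contradiction.

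The winner of the game with condition Φ therefore also wins the extended game, and Fact 2 applies. ∎

### 5.2 From Copy Games to Bound Games

Represent Adam's set in the 2-copy game by two tokens, which hold the same run if the set is a singleton. After renaming tokens, each of his moves consists of an optional copy followed by a transition for each token. The game is then played on an arena of polynomial size, whose vertices at the start of a round are triples (q,p_1,p_2) of states.

**Lemma 13.** *The 2-copy game on a B-automaton reduces in polynomial time to a bound game with O(|Γ|) counters.*

*Proof.* Use the arena above, with the counter actions of the chosen transitions. A vertex (q,p_1,p_2) is a claim if p_1 or p_2 is final. It is bad if, in addition, q is not final.

At a claim where Adam's value is at most n, one of his runs is n-good. So a strategy that wins the copy game for (n,m) wins the bound game for (n,m).

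Conversely, suppose that Eve wins the bound game for (n,m). In the copy game, she shows her strategy only those runs of Adam that have value at most n. Prefixes of such runs also have value at most n, so this gives a legal play for as long as such a run exists. Once none exists, Adam never again holds an n-good run. Whenever he does hold one, the simulated play is at a claim with his value at most n, so Eve's run is m-good. ∎

For S-automata, we apply Fact 5 to the winning condition of the game. The cost of doing so depends only on the number of counters.

**Lemma 14.** *The 2-copy game on an S-automaton 𝒜 reduces, in time h(|Γ|)·|𝒜|^{O(1)} for a computable h, to a bound game whose number of counters is a computable function of |Γ|.*

*Proof.* Describe a round by a letter that records the copy, if any, and, for each of the three chosen transitions, its actions and whether its target is final. These letters form an alphabet C that depends only on Γ. For a nonempty w ∈ C*, define:

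- f(w) as the value of Eve's run if it is accepting, and 0 otherwise;
- g(w) as the greatest value of an accepting run held by Adam, and 0 if there is none.

Put f(ε) = g(ε) = 0. Both functions are computed by S-automata over C that depend only on Γ. The automaton for f performs Eve's actions, and the automaton for g guesses a lineage and performs its actions.

Eve wins the copy game for (n,m) exactly when she can ensure that, after every round,

f(w) ≤ m implies g(w) ≤ n. (∗)

By Fact 5, we can compute HD B-automata ℱ and 𝒢 with ⟦ℱ⟧ ≈ f and ⟦𝒢⟧ ≈ g. Extend the arena so that, after each round, Adam takes a transition of ℱ on the letter describing that round, and then Eve takes a transition of 𝒢 on it.

In the resulting bound game, both of Adam's tokens perform the actions of ℱ, and they are never copied. Eve's counters are those of 𝒢. The end of an extended round is a claim if the state of ℱ is final. It is bad if, in addition, the state of 𝒢 is not final.

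Suppose that Eve wins the copy game, and fix a bound n_0. At every claim where Adam's value is at most n_0, we have ⟦ℱ⟧(w) ≤ n_0. Hence f(w) ≤ m, for an m that depends only on n_0. Eve chooses n and a strategy that ensures (∗). At these claims g(w) ≤ n, so ⟦𝒢⟧(w) is bounded in terms of n_0. She moves in 𝒢 according to a resolver for this bound. At these claims, her run of 𝒢 is then accepting and has bounded value. So she wins the bound game.

Conversely, suppose that she wins the bound game, and fix m. Since ℱ is HD and ⟦ℱ⟧ ≈ f, there are a number n_0 and a resolver of ℱ whose run is n_0-good whenever f(w) ≤ m. Eve follows a strategy that wins the bound game for some (n_0,m_0), and she supplies Adam's moves in ℱ from this resolver. Whenever f(w) ≤ m, the play is at a claim with Adam's value at most n_0. Hence ⟦𝒢⟧(w) ≤ m_0, and so g(w) ≤ n for an n that depends only on m. This is (∗). ∎

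Theorem C now follows from Theorem B and Lemmas 12, 13 and 14. Theorem B and Lemmas 12 and 13 also give the upper bound in Theorem D.

### 5.3 Arbitrarily Many Counters

For the lower bound in Theorem D, we adapt the encoding of quantified Boolean formulas into games by Hunter and Dawar [13]. As in the lower bound of [16], the input word has to repeat Eve's choices, or else she escapes to a harmless sink.

**Lemma 15.** *Deciding whether a B-automaton is HD is PSPACE-hard.*

*Proof.* Let Ψ = Q_1x_1…Q_sx_s φ, where φ is in conjunctive normal form. We may assume that φ has a clause and that each clause contains at least two distinct literals.

**A bound game.** In every round, Adam picks a clause and Eve picks a literal in it. The start of each round is a claim, and no claim is bad. Both tokens perform the same actions, and there are no copies. The counters are as follows, where *earlier* means a literal of some x_j with j < i.

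| Owner | One counter for each | Incremented by | Reset by |
|---|---|---|---|
| Adam | literal ℓ of an existential x_i | ℓ | ¬ℓ or an earlier literal |
| Eve | literal ℓ of a universal x_i | ℓ | ¬ℓ or an earlier literal |
| Eve | existential x_i | x_i or ¬x_i | an earlier literal |

Here H' = H. In an infinite play, let i be the least index such that literals of x_i are picked infinitely often. The counters of all other variables behave fairly. Inspecting the counters of x_i shows that Φ holds exactly when

- x_i is existential and only one of its literals is picked infinitely often, or
- x_i is universal and both of its literals are picked infinitely often.

Suppose that Ψ is true. Eve maintains an assignment in which the existential variables are determined by Skolem functions for Ψ. She always picks a true literal. If its variable is universal, she then flips that variable and recomputes the existential ones. Eventually the universal variables before x_i stop changing. If x_i is existential, its value then stops changing too. If x_i is universal, its literals are picked alternately. So Φ holds.

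Suppose that Ψ is false. Adam maintains an assignment in which the universal variables are determined by Skolem functions for ¬Ψ, and he always picks a false clause. When Eve picks an existential variable, he flips it and recomputes the universal ones. By the same argument with the roles exchanged, Φ fails.

By Lemma 11, Eve wins the bound game if and only if Ψ is true.

**The automaton.** The letters of 𝒜 are the clauses and the literals. Its states are an initial state ι, a sink ⊤, and one state for each literal. All states are final.

On a clause, ι may move to any literal in that clause. On the letter ℓ, the state ℓ moves to ι. Every other pair of a state and a letter leads to ⊤. Adam's counters are updated according to the table on *every* transition that reads a literal. Eve's counters are updated only on the transitions from ℓ to ι.

Let α(u) be the largest value of Adam's counters on u. It is the same for all runs. Every word has a run that never updates Eve's counters: if the first letter is a clause, choose a literal different from the second letter. Hence ⟦𝒜⟧ = α.

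An (n,m)-resolver therefore gives a strategy that wins the bound game for (n,m), by reading the play as a word. Conversely, suppose that Eve wins the bound game for (n,m). Follow her strategy for as long as the input alternates between clauses and the literals she chooses. On any other letter the run enters ⊤, where her counters no longer change. This gives an (n, max(n,m))-resolver.

Thus 𝒜 is HD if and only if Ψ is true. ∎

This completes the proof of Theorem D.

## 6 Discussion

History-determinism of cost automata can be tested without constructing an equivalent HD automaton. The running time is polynomial in the number of states, with an exponent that does not depend on the number of counters. We close with three questions that our proofs leave open.

The first is the exact complexity for S-automata with arbitrarily many counters. Lemma 14 uses Fact 5 as a black box, so it does not give polynomial space.

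The second is where copying becomes necessary. The automaton of Theorem A relies on resets: a correct bet erases the cost of waiting to see the leader's bet. We do not know whether the ordinary 2-token game characterises history-determinism for distance automata.

The third concerns cost automata on infinite words. Lemma 7 does not inspect the counters, but a version of Theorem B would also need selections that preserve a parity condition together with the counter bounds.
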